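\documentclass[12pt,reqno]{amsart}

\newcommand{\spc}[1]{{{\rm Diff}^{#1}_0([0,1])}}
\newcommand{\e}{{\varepsilon}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}

\title[A short proof of Borichev's theorem]
{A short proof of Borichev's theorem on distortion growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffeomorphisms of the interval, growth sequences,
parabolic fixed points.\newline
$2020$ {\it Mathematical Subject Classification} 37C05, 37E05, 26A18.}

\begin{document}

\begin{abstract}
We give a short elementary proof of Borichev's theorem on the
derivatives of the iterates of an interval diffeomorphism without
hyperbolic fixed points. The growth gap theorem of Polterovich and
Sodin is obtained on the way.
\end{abstract}
\maketitle

\section{\sc Main results}
\smallskip

For $1\le N\le\infty$, let $\spc{N}$ stand for the group of increasing
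$C^N$-diffeomorphisms of $[0,1]$. The {\it growth sequence} of an
element $f$ of this group is
$$
\Gamma_n(f)=\max\bigl(\|(f^n)'\|_\infty,\|(f^{-n})'\|_\infty\bigr),
\qquad n\ge 1,
$$
where the powers denote iterates. The study of such sequences was
suggested by D'Ambra and Gromov \cite{AG}. If $f'(p)\ne 1$ at some fixed
point $p$, the growth is exponential. Polterovich and Sodin \cite{PS}
discovered a gap: for every other $f\in\spc{2}$ one has
$\Gamma_n(f)=O(n^2)$. Borichev \cite{B} then showed how the growth
depends on the orders of the fixed points. This note gives a simple
proof of his theorem.

Throughout, $\phi(x)=f(x)-x$ is the displacement of $f$, and $E(f)$ is
the set of zeros of $\phi$. For finite $k\le N$, we write $E_k(f)$ for
the set of zeros of order exactly $k$. For $N=\infty$, we write
$E_\infty(f)$ for the set of zeros of infinite order. In particular,
$E_1(f)=\emptyset$ means that $\phi'=0$ on $E(f)$. The relation
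$a\asymp b$ means that $a/b$ stays between two positive constants.

\begin{thm}\label{t1}
Let $f\in\spc{2}$ satisfy $E_1(f)=\emptyset$.
\begin{itemize}
\item[(A)] If $E_2(f)\ne\emptyset$, then $\Gamma_n(f)\asymp n^2$.
\item[(B)] If $E_2(f)=\emptyset$, then $\Gamma_n(f)=o(n^2)$.
\item[(C)] If $f\in\spc{\infty}$, $E_\infty(f)=\emptyset$, and the least
order of a fixed point is $k\ge 3$, then
$\Gamma_n(f)\asymp n^{k/(k-1)}$.
\end{itemize}
\end{thm}

This statement contains \cite[Theorem~1]{B}, the $C^2$ version
formulated after it, and the growth gap theorem.

The earlier proofs follow two routes. Borichev compares $(f^n)'(x)$ with
$\phi(f^n(x))/\phi(x)$, compares $n$ with the integral of $1/\phi$ along
the orbit, bounds $\phi$ on intervals of length proportional to
$\sqrt{|\phi(x)|}$, and distinguishes several positions of the orbit
between two fixed points. Buhovsky and Muraviev \cite{BM} extend this
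scheme to other moduli of continuity of $f'$.

Polterovich and Sodin, on the other hand, derive a nonlinear difference
inequality for $\log\|(f^n)'\|_\infty$ and analyze it by a maximum
principle, using also the fact that the growth is subexponential.
Watanabe \cite{W} refined their argument to obtain (B) in the class
$C^2$; we rely on the account of his proof in \cite{DN}. In the latter
paper, Dinamarca Opazo and Navas combine this method with Szekeres vector
fields and compute the limit of $\Gamma_n(f)/n^2$, a finer result which
we do not reprove.

Our proof replaces both schemes by one observation. Follow an orbit of
length $n$ until the derivative first exceeds $1+1/n$. The steps made
before that moment contribute a factor of at most $e$. By Denjoy's
estimate, all the remaining steps contribute at most a constant divided
by the displacement at that moment. Thus it only remains to see how
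small $|\phi|$ can be at a point where $|\phi'|$ is at least of order
$1/n$, and this question involves no iterations.

The other ingredients are known, and we include their proofs. Denjoy's
estimate is used as in \cite[Lemmas~2.1 and 2.2]{PS}. Lemma~\ref{l2}
below is a form of Glaeser's inequality \cite{G}; bounds of this type for
$\phi'$ in terms of $\phi$ also play a role in \cite[Lemmas~1 and 2]{B}
and \cite[Claim~2]{BM}. The lower estimates are standard. The step which
we have not found in the earlier work is the above way of cutting the
orbit.

The same observation yields the two remaining upper estimates of
\cite{B}, namely Theorem~3 and Theorem~4~(A) of that paper.

\begin{thm}\label{t2}
Let $f\in\spc{\infty}$, $E(f)=E_\infty(f)=\{0,1\}$, and $\phi>0$ on
$(0,1)$. Assume that to each $\e>0$ there corresponds a constant $C_\e$
with
\begin{equation}\label{osc}
\phi(t)\le C_\e\,\phi(y)^{1-\e}
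\end{equation}
whenever $0<t<y<1/2$ or $1/2<y<t<1$. Then
$$
\limsup_{n\to\infty}\frac{\log\Gamma_n(f)}{\log n}=1.
$$
\end{thm}

\begin{thm}\label{t3}
Let $f\in\spc{1}$, $E_1(f)=\emptyset$, and let $f'$ be H\"older
continuous with exponent $\alpha\in(0,1)$. Then
$\log\Gamma_n(f)=O(n^{1-\alpha})$.
\end{thm}

We do not revisit the examples in \cite[Theorems~2 and 4~(B)]{B}, which
show that Theorem~\ref{t1}~(B) and the exponent in Theorem~\ref{t3}
cannot be improved.

Section~\ref{s2} contains the whole proof of Theorem~\ref{t1}, and
Section~\ref{s3} treats Theorems~\ref{t2} and \ref{t3}. The letters
$c,C$ denote positive constants independent of $n$.

\section{\sc Proof of Theorem~\ref{t1}}
\label{s2}
\smallskip

{\bf 2.1.} Let $f\in\spc{2}$, let $v$ be the total variation of
$\log f'$ on $[0,1]$, and put $K=e^{1+v}$. Since
$\log(f^{-1})'=-(\log f')\circ f^{-1}$, the variation of $\log(f^{-1})'$
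also equals $v$.

\begin{lem}\label{l1}
If $\Gamma_n(f)>e$, then there is a point $y\in[0,1]$ such that
\begin{equation}\label{key}
|\phi'(y)|\ge\frac1{2n},\qquad |\phi(y)|\le\frac{K}{\Gamma_n(f)}.
\end{equation}
\end{lem}

\begin{proof}
Choose $g\in\{f,f^{-1}\}$ and $x_0$ with $(g^n)'(x_0)=\Gamma_n(f)$, and
put $x_i=g^i(x_0)$. Since $(1+1/n)^n<e$, there is a first index $j$,
$0\le j<n$, with $g'(x_j)>1+1/n$. The preceding factors $g'(x_i)$ have
product less than $e$. Hence, for $m=n-j$,
$$
(g^m)'(x_j)\ge\Gamma_n(f)/e.
$$
Let $J$ be the segment with endpoints $x_j$ and $x_{j+1}$. The orbit is
monotone, so the segments $g^i(J)$ have disjoint interiors. Therefore,
for $t\in J$,
\begin{equation}\label{den}
\Bigl|\log\frac{(g^m)'(t)}{(g^m)'(x_j)}\Bigr|
\le\sum_{i=0}^{m-1}\bigl|\log g'(g^i(t))-\log g'(g^i(x_j))\bigr|\le v.
\end{equation}
Thus $(g^m)'\ge\Gamma_n(f)/K$ on $J$. As $g^m(J)\subset[0,1]$, we get
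$|J|\le K/\Gamma_n(f)$.

If $g=f$, take $y=x_j$; then $f'(y)>1+1/n$. If $g=f^{-1}$, take
$y=x_{j+1}$; then $f'(y)=1/g'(x_j)<1-1/(n+1)$. In both cases
$|\phi(y)|=|J|$ and $|\phi'(y)|\ge 1/(2n)$.
\end{proof}

\begin{lem}\label{l2}
If $E_1(f)=\emptyset$, then for every $y\in[0,1]$ there is $z\in[0,1]$
such that
$$
\phi'(y)^2\le 2\,|f''(z)|\,|\phi(y)|,\qquad |\phi(z)|\le|\phi(y)|.
$$
\end{lem}

\begin{proof}
If $\phi'(y)=0$, take $z=y$. Otherwise, let $(a,b)$ be the component of
the set $\{\phi'\ne0\}$ containing $y$. Since $\phi'=0$ on
$E(f)\supset\{0,1\}$, we have $\phi'(a)=\phi'(b)=0$, and $\phi$ has no
zeros in $(a,b)$. So $\phi$ is monotone and does not change sign on
$[a,b]$. Let $w\in\{a,b\}$ be the endpoint at which $|\phi|$ is smaller.
Cauchy's mean value theorem, applied to $(\phi')^2$ and $\phi$, gives a
point $z$ strictly between $w$ and $y$ with
$$
\frac{\phi'(y)^2}{\phi(y)-\phi(w)}
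=\frac{2\phi'(z)\phi''(z)}{\phi'(z)}=2f''(z).
$$
By the choice of $w$, both $|\phi(y)-\phi(w)|$ and $|\phi(z)|$ are at
most $|\phi(y)|$.
\end{proof}

{\bf 2.2.} {\it The upper estimates in {\rm (A)} and {\rm (B)}.} Both
follow from the inequality
\begin{equation}\label{main}
L:=\limsup_{n\to\infty}\frac{\Gamma_n(f)}{n^2}
\le 8K\max_{E(f)}|f''|,
\end{equation}
whose right-hand side is finite, and is zero in the case (B). To prove
it, note that whenever $\Gamma_n(f)>e$, Lemmas~\ref{l1} and \ref{l2}
provide a point $z_n$ with
$$
\frac{\Gamma_n(f)}{n^2}\le 8K|f''(z_n)|,\qquad
|\phi(z_n)|\le\frac K{\Gamma_n(f)}.
$$
If $L>0$, pass to a subsequence along which $\Gamma_n(f)/n^2\to L$ and
$z_n$ converges to a point $p$. Then $L\le 8K|f''(p)|$ and $\phi(p)=0$,
which gives \eqref{main}.
\smallskip

{\bf 2.3.} {\it The upper estimate in {\rm (C)}.} Every fixed point $p$
has a finite order $m\ge k$, so that $|\phi(x)|\asymp|x-p|^m$ and
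$|\phi'(x)|\asymp|x-p|^{m-1}$ near $p$. Since $(m-1)k/(k-1)\ge m$, an
inequality
$$
|\phi'|^{k/(k-1)}\le C|\phi|
$$
holds near $p$. Such an inequality is trivial near a point that is not
fixed, so by compactness it holds on $[0,1]$. If $\Gamma_n(f)>e$, we
apply it at the point $y$ in \eqref{key} and obtain
$\Gamma_n(f)\le CK(2n)^{k/(k-1)}$.
\smallskip

{\bf 2.4.} {\it The lower estimates in {\rm (A)} and {\rm (C)}.} Let
$x_n=g^n(x_0)$ be a nonconstant orbit of $g\in\{f,f^{-1}\}$. The mean
value theorem for $g^{-n}$ gives
\begin{equation}\label{low}
\Gamma_n(f)\ge\frac{|x_1-x_0|}{|x_{n+1}-x_n|}.
\end{equation}

Now let $p\in E_k(f)$, where $k=2$ in the case (A). On a small one-sided
neighborhood of $p$, one of the maps $g\in\{f,f^{-1}\}$ moves points
towards $p$, and $|g(x)-x|\asymp|x-p|^k$. (For $g=f^{-1}$, use
$|g(x)-x|=|\phi(g(x))|$ and $|g(x)-p|\asymp|x-p|$.) Take $x_0\ne p$ in
this neighborhood. The distances $t_n=|x_n-p|$ decrease, and
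$t_n-t_{n+1}\asymp t_n^k$. By the convexity of $t\mapsto t^{1-k}$,
$$
t_{n+1}^{1-k}-t_n^{1-k}\ge(k-1)\,t_n^{-k}(t_n-t_{n+1})\ge c.
$$
Hence $t_n\le(cn)^{-1/(k-1)}$, and
$|x_{n+1}-x_n|=t_n-t_{n+1}\le Cn^{-k/(k-1)}$. Inserting this into
\eqref{low}, we obtain the required lower estimate. Theorem~\ref{t1} is
proved. \qed

\section{\sc Proofs of Theorems~\ref{t2} and \ref{t3}}
\label{s3}
\smallskip

\begin{proof}[{\bf 3.1.} Proof of Theorem~\rm\ref{t2}]
As in \cite[Lemma~4]{B}, we estimate $\phi'$ by interpolation. Extended
by zero, $\phi$ is a $C^\infty$ function on the line. Fix $N\ge3$; the
constants below may depend on $N$. Let $0<y<1/2$, put $h=\phi(y)^{1/N}$,
and let $P$ be the Taylor polynomial of $\phi$ at $y$ of order $N-1$. On
$[y-h,y]$ we have $|P-\phi|\le Ch^N=C\phi(y)$. Since $\phi(y)<1$,
condition \eqref{osc} with $\e=1/N$ shows that
$|P|\le C\phi(y)^{1-1/N}$ there. All norms on the space of polynomials of
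degree less than $N$ are equivalent, so
$$
h|\phi'(y)|=h|P'(y)|\le C\max_{0\le s\le1}|P(y-hs)|
\le C\phi(y)^{1-1/N}.
$$
For $1/2<y<1$ we use $[y,y+h]$ instead. Thus, by continuity,
$|\phi'|\le C\phi^{1-2/N}$ on $[0,1]$, and Lemma~\ref{l1} gives
$\Gamma_n(f)=O(n^{N/(N-2)})$. Letting $N\to\infty$, we see that the upper
limit in the theorem is at most $1$.

It cannot be smaller than $1$: as observed in \cite{PS}, \eqref{low} and
the bound $\sum|x_{n+1}-x_n|\le1$ imply that $\sum1/\Gamma_n(f)<\infty$.
\end{proof}

\begin{proof}[{\bf 3.2.} Proof of Theorem~\rm\ref{t3}]
In the proof of Lemma~\ref{l1}, smoothness beyond $C^1$ was needed only
to bound the sum in \eqref{den}. Now $\log g'$ is H\"older continuous
with exponent $\alpha$ for $g=f^{\pm1}$. As in \cite[Lemma~5]{B},
H\"older's inequality bounds this sum by
$$
C\sum_{i=0}^{m-1}|g^i(J)|^\alpha\le Cn^{1-\alpha}.
$$
So, if $\Gamma_n(f)>e$, there is a point $y$ with
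$$
s:=|\phi'(y)|\ge\frac1{2n},\qquad
|\phi(y)|\le\frac{\exp(1+Cn^{1-\alpha})}{\Gamma_n(f)}.
$$
Let $H$ be the H\"older constant of $\phi'$, and put
$h=(s/(2H))^{1/\alpha}$. Then $|\phi'|\ge s/2$ within distance $h$ of
$y$. Choose $w$ as in the proof of Lemma~\ref{l2}, which requires only
$f\in C^1$. Since $\phi'(w)=0$, we have $|y-w|>h$. Since $\phi'$ keeps
its sign between $w$ and $y$,
$$
|\phi(y)|\ge|\phi(y)-\phi(w)|\ge sh/2\ge c\,n^{-1-1/\alpha}.
$$
Comparing the two bounds for $|\phi(y)|$, we get
$$
\log\Gamma_n(f)\le Cn^{1-\alpha}+(1+1/\alpha)\log n+C=O(n^{1-\alpha}).
\qedhere
$$
\end{proof}

\end{document}
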